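\documentclass[10pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oK}{\mathfrak{o}_{K}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\her}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ball arrangements that are not defined by automorphic forms}
\author{Claude}
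\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003 Looijenga asked whether a hyperplane arrangement on an arithmetic ball quotient is the divisor of an automorphic form as soon as it defines a Cartier divisor on the Baily--Borel compactification. We show that the answer is negative in every dimension $n\geq 3$ and in every commensurability class of noncompact arithmetic ball quotients. Our divisors are effective, and no other choice of multiplicities turns them into the divisor of an automorphic form. They are obtained by thinning out the divisor of a Borcherds product with the periods of theta series. In dimensions three and four the root system $E_{6}$ yields counterexamples for congruence subgroups.
\end{abstract}

\section{Introduction}
Let $K\subseteq\C$ be an imaginary quadratic field with ring of integers $\oK$ and let $V$ be a Hermitian space over $K$ of signature $(n,1)$, where $n\geq 2$. The form $\her{\cdot}{\cdot}$ is linear in the first variable and is extended to $V_{\C}=V\otimes_{K}\C$. The group $\U(V)$ of $K$-linear isometries acts on the cone and the complex ball
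\[\B^{\bullet}=\{z\in V_{\C}\,|\,\her{z}{z}<0\}\quad,\quad \B=\B^{\bullet}/\C^{\times}\,.\]
A subgroup $\Gamma\leq\U(V)$ is \textit{arithmetic} if it is commensurable with $\U(L)$ for an $\oK$-lattice $L\subseteq V$. It is a \textit{congruence subgroup} if in addition it contains the kernel $\Gamma(N)$ of the action of $\U(L)$ on $L/NL$ for some $N\neq 0$. Up to commensurability every noncocompact arithmetic lattice in $\operatorname{PU}(n,1)$ arises from some $K$ and $V$. We recall that $\Gamma$ is \textit{neat} if the eigenvalues of each of its elements generate a torsion-free group. This holds for $\Gamma(N)$ if $N\geq 3$ is an integer.

A \textit{cusp} is an isotropic $K$-line $I\subseteq V$. The Baily--Borel compactification $X_{\Gamma}^{*}$ of $X_{\Gamma}=\Gamma\backslash\B$ is a normal projective variety, obtained by adding one point for each of the finitely many $\Gamma$-orbits of cusps, see \cite{BB}. The tautological line bundle on $\B$ induces an ample $\Q$-line bundle $\lambda$ on $X_{\Gamma}^{*}$.

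\begin{definition}
A \textit{meromorphic automorphic form} of weight $k\in\Z$ and character $\chi:\Gamma\to\C^{\times}$ is a meromorphic function $F\neq 0$ on $\B^{\bullet}$ with
\[F(tz)=t^{-k}F(z)\quad\text{and}\quad F(\gamma z)=\chi(\gamma)F(z)\qquad(t\in\C^{\times},\ \gamma\in\Gamma)\,.\]
If $F$ is holomorphic we call it an \textit{automorphic form}.
\end{definition}

The character may have infinite order. Forms of fractional weight are covered by passing to a power.

A vector $v\in V$ with $\her{v}{v}>0$ defines the \textit{hyperplane} $H_{v}=\{[z]\in\B\,|\,\her{z}{v}=0\}$, which is the ball attached to $v^{\perp}$. A cusp $I$ \textit{lies on} $H_{v}$ if $I\subseteq v^{\perp}$. An \textit{arrangement} for $\Gamma$ is a finite union of $\Gamma$-orbits of hyperplanes. It is locally finite in $\B$. An \textit{arrangement divisor} is a $\Gamma$-invariant integral linear combination of the members of an arrangement. If $\Gamma$ is neat, it is a divisor on the manifold $X_{\Gamma}$, and we call it \textit{Cartier} if its closure is a Cartier divisor on $X_{\Gamma}^{*}$. This is a condition at the cusps only. It is satisfied by the divisor of an automorphic form with trivial character.

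In \cite[Section 6]{Lo} Looijenga asked for the converse. Does an effective arrangement divisor which has a local equation at every cusp come from an automorphic form? Does every Cartier arrangement divisor, effective or not, come from a meromorphic automorphic form? We recall what is known about this local-global problem.
\begin{description}
\item[Orthogonal groups.] Bruinier and Freitag \cite{BF} computed the local obstructions for Heegner divisors along the boundary of orthogonal modular varieties and proved a local-global principle for even unimodular lattices. Huang, Li, M\"uller and Ye \cite{HLMY} showed that the Baily--Borel compactification of the moduli space of quasi-polarized K3 surfaces has Picard number one. In these cases the analogous question has a positive answer up to multiples.
\item[Case $n=2$.] If $v^{\perp}$ is anisotropic, then no cusp lies on $H_{v}$ and the local condition is empty. For a small group $\Gamma$ the image of $H_{v}$ is a smooth compact curve of negative self-intersection, so it is not the divisor of an automorphic form. Thus the answer is negative for an elementary reason.
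\item[Case $n\geq 3$.] An indefinite Hermitian space of dimension at least three is isotropic. Hence every hyperplane has cusps and contributes to the local condition. Hofmann \cite{Ho2} gave a criterion for a Heegner divisor to be torsion in the local Picard group of a cusp and related it to the obstruction space for Borcherds products. To our knowledge Looijenga's question has remained open in this range.
\end{description}
We answer the question in the negative for all $n\geq 3$. The construction has three ingredients.
\begin{enumerate}[(i)]
\item \textit{Theta series.} Shimura \cite{Sh} used theta series to construct holomorphic one-forms on ball quotients. We work with an explicit version whose restriction to a real hyperbolic subspace is a form of Kudla--Millson type \cite{KM}, and compute its periods at a cusp. Together with reflections, whose use in this context goes back to Millson \cite{Mi}, this yields homomorphisms $\Gamma\to\Z$ which vanish on the stabilizer of a hyperplane, but not on the stabilizer of any of its cusps.
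\item \textit{Borcherds products.} The restriction of a Borcherds product to the ball, as in \cite{AF} and \cite{Ho1}, provides an effective Cartier arrangement divisor to start from.
\item \textit{Quasi-pullbacks.} Following \cite{Bo1} and \cite{BKPS} we restrict a form to a hyperplane after removing its zero or pole. A comparison of weight and degree shows that the hyperplanes in the divisor of an automorphic form cannot meet each other too rarely.
\end{enumerate}

In section 2 we construct the homomorphisms in (i). In section 3 we reduce them modulo a large prime $p$ and use them to select one $p$-th of the hyperplanes in the divisor of a Borcherds product. At each cusp the selection is uniform in all directions, so the local condition survives. On each selected hyperplane only one $p$-th of the intersections survives. This leads to our main theorem.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and let $\Gamma_{0}\leq\U(V)$ be arithmetic. There exist a neat subgroup $\Gamma'\leq\Gamma_{0}$ of finite index and an effective arrangement divisor $D\neq 0$ for $\Gamma'$ with the following properties.
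\begin{enumerate}[(a)]
\item The divisor $D$ is Cartier on $X_{\Gamma'}^{*}$.
\item No nonzero divisor with support in $D$ is the divisor of a meromorphic automorphic form, of any weight and character, for any subgroup of finite index in $\Gamma'$.
\item Every regular function on the complement of $D$ in $X_{\Gamma'}$ is constant.
\end{enumerate}
\end{theorem}

Thus both forms of Looijenga's question have a negative answer. Part (c) should be compared with the fact that the complement of the divisor of an automorphic form of positive weight is quasi-affine. The same construction shows that the Picard number of $X_{\Gamma}^{*}$ is unbounded in every commensurability class, see Corollary \ref{cor:picard}. Cyclic covers of ball quotients with a controlled number of cusps were studied for other purposes by Stover \cite{St}.

The group $\Gamma'$ is not claimed to be a congruence subgroup. In section 4 we give explicit counterexamples for congruence subgroups in dimensions $3$ and $4$. The second of these lives on a finite cover of the moduli space of cubic surfaces. We make no assertion about congruence subgroups for $n\geq 5$.

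\section{Theta series}
From now on we assume $n\geq 3$. We write $K=\Q(\delta)$, where $\delta=it$ with $t>0$ and $t^{2}\in\Z$. The stabilizer in $\Gamma$ of a cusp or a hyperplane $Y$ is denoted by $\Gamma_{Y}$.

Let $I=Ke$ be a cusp. We choose an isotropic $f\in V$ with $\her{e}{f}=1$. The space $W=\{e,f\}^{\perp}\cong I^{\perp}/I$ is positive definite of dimension $n-1$. The points of $\B$ are represented by
\begin{equation}\label{eq:siegel}
z=f+w+\tau e\quad,\quad w\in W_{\C}\,,\ \tau\in\C\,,\ 2\operatorname{Re}\tau+\her{w}{w}<0\,.
\end{equation}
The unipotent radical $\cN_{I}$ of the stabilizer of $I$ in $\U(V)$ consists of the maps
\[T_{b,c}\,:\quad e\mapsto e\,,\quad w\mapsto w-\her{w}{b}e\,,\quad f\mapsto f+b+\bigl(c-\tfrac{1}{2}\her{b}{b}\bigr)e\]
with $b\in W$ and $c\in\delta\Q$. We call $b$ the \textit{translation part}. As an element of $I^{\perp}/I$ it does not depend on $f$. One has
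\begin{equation}\label{eq:heis}
T_{b,c}\,T_{b',c'}=T_{b+b',\,c+c'+(\her{b}{b'}-\her{b'}{b})/2}\,.
\end{equation}
If $\Gamma$ is arithmetic, every element of $\cN_{I}$ has a power in $\Gamma$, and the translation parts of $\Gamma\cap\cN_{I}$ form a $\Z$-lattice of full rank in $W$. If $\Gamma$ is neat then $\Gamma_{I}\subseteq\cN_{I}$, because $\Gamma_{I}$ acts on $I$ and on $I^{\perp}/I$ through finite groups.

If $I$ lies on $H_{v}$, then $v=x+\kappa e$ with $0\neq x\in W$ and $\kappa\in K$. In the coordinates (\ref{eq:siegel}) the hyperplane has the equation
\begin{equation}\label{eq:hyp}
\her{w}{x}+\overline{\kappa}=0\,.
\end{equation}
We call the line $\ell=Kx\subseteq W$ the \textit{direction} of $H_{v}$ at $I$. Distinct hyperplanes with the same direction are disjoint. The group $\cN_{I}$ preserves directions, and $T_{b,c}$ stabilizes $H_{v}$ if $b\in\ell^{\perp}$.

\begin{definition}
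A \textit{virtual homomorphism} is a homomorphism $\alpha:\Gamma\to\Q$ defined on some arithmetic subgroup $\Gamma\leq\U(V)$. For $T\in\cN_{I}$ we put $\alpha(T)=\alpha(T^{N})/N$, where $N\geq 1$ and $T^{N}\in\Gamma$.
\end{definition}

By (\ref{eq:heis}) the commutator subgroup of $\Gamma\cap\cN_{I}$ has finite index in its centre. Hence $\alpha(T_{b,c})=\alpha_{I}(b)$ for a $\Q$-linear form $\alpha_{I}$ on $W$. Our first aim is to show that these linear forms can be nonzero.

We fix a $K$-basis of $V$ whose Gram matrix $S$ is rational and put $g=n+1$. Thus $V_{\C}=\C^{g}$ and $\her{u}{v}=\overline{v}^{\,T}Su$. We also use the $\C$-bilinear form $(u,v)=u^{T}Sv$ and write $z^{\circ}$ for the orthogonal complement of $z$ with respect to it. Every unitary transformation $\gamma$ of $V_{\C}$ satisfies
\begin{equation}\label{eq:unitary}
(\overline{\gamma}u,\gamma v)=(u,v)\,.
\end{equation}
We have $(z,z)\neq 0$ on $\B^{\bullet}$, since otherwise the real and the imaginary part of $z$ would span a negative definite real plane. As $\B$ is simply connected, there is a holomorphic map $\B\to\B^{\bullet}$, $[z]\mapsto\hat{z}\in\C z$, with $(\hat{z},\hat{z})=-1$. It is unique up to sign. For $x\in\R^{g}$ let $\xi_{x}$ be the holomorphic function $(x,\hat{z})$ on $\B$.

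\begin{lemma}\label{lem:form}
For every $a\in\Q^{g}$ the series
\[\omega_{a}=\sum_{x\in\Z^{g}+a}\exp\bigl(-\pi t\,[(x,x)+2\xi_{x}^{2}]\bigr)\,d\xi_{x}\]
is a closed holomorphic one-form on $\B$ which is invariant under an arithmetic subgroup of $\U(V)$.
\end{lemma}
\begin{proof}
Let $R_{z}$ be the linear map which is $-1$ on $\C z$ and $+1$ on $z^{\circ}$. The matrix $\Omega(z)=\delta SR_{z}$ is symmetric and $x^{T}\Omega(z)x=\delta\,[(x,x)+2\xi_{x}^{2}]$.

On the space of pairs $(y_{1},y_{2})\in\C^{g}\times\C^{g}$ we use the coordinates $u_{\pm}=y_{2}\pm\delta^{-1}S^{-1}y_{1}$. The standard symplectic form becomes $\frac{\delta}{2}\,[(u_{+},u_{-}')-(u_{-},u_{+}')]$, and the graph $y_{1}=\Omega(z)y_{2}$ is given by $u_{+}\in z^{\circ}$, $u_{-}\in\C z$. For a unitary transformation $\gamma$ define $M(\gamma)$ by
\[u_{+}\mapsto\overline{\gamma}u_{+}\quad,\quad u_{-}\mapsto\gamma u_{-}\,.\]
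This is a real matrix, it is symplectic by (\ref{eq:unitary}), and $\gamma\mapsto M(\gamma)$ is a homomorphism of algebraic groups over $\Q$. By (\ref{eq:unitary}) it maps the graph of $\Omega(z)$ to the graph of $\Omega(\gamma z)$. For real $z$ the matrix $SR_{z}$ is positive definite. Since the unitary group of $V_{\C}$ is transitive on $\B$, it follows that $\Omega$ is an equivariant holomorphic map from $\B$ to the Siegel half-space.

Write $M(\gamma)=\bigl(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\bigr)$ and $J=M_{21}\Omega(z)+M_{22}$. Then $J$ describes the effect of $M(\gamma)$ on the coordinate $y_{2}=\frac{1}{2}(u_{+}+u_{-})$ of the graph. Hence
\begin{equation}\label{eq:J}
J=\overline{\gamma}\ \text{ on }z^{\circ}\quad,\quad J=\gamma\ \text{ on }\C z\,.
\end{equation}
Assume $\det\gamma=1$ and define $j$ by $\gamma\hat{z}=j\,\widehat{\gamma z}$. The map $\overline{\gamma}^{\,-1}J$ is the identity on $z^{\circ}$. On $\C^{g}/z^{\circ}$ it is multiplication by $(\overline{\gamma}^{\,-1}\gamma z,z)/(z,z)=(\gamma z,\gamma z)/(z,z)=j^{2}$. Thus $\det J=j^{2}$.

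Consider the vector
\[\Theta(z)=\sum_{x\in\Z^{g}+a}x\,\exp\bigl(\pi i\,x^{T}\Omega(z)x\bigr)\,.\]
Up to a constant it is the gradient at the origin of a theta function with rational characteristic. We use the theta transformation formula \cite[Chapters II and V]{Ig}, differentiated once. It states that under a suitable principal congruence subgroup of $\Sp_{2g}(\Z)$ such a gradient is multiplied by $\varepsilon\det(J)^{1/2}J$, where $\varepsilon^{8}=1$. So for all $\gamma$ in an arithmetic subgroup of $\U(V)$ we have
\[\Theta(\gamma z)=\varepsilon(\gamma)\,j\,J\,\Theta(z)\quad,\quad\varepsilon(\gamma)^{8}=1\,.\]

Now $\omega_{a}=(\Theta,d\hat{z})$. In particular the series converges locally uniformly, and it is closed because each term is closed. Write $\Theta(z)=u+c\hat{z}$ with $u\in z^{\circ}$. Since $(\hat{z},d\hat{z})=0$ we have $\omega_{a}=(u,d\hat{z})$. In the same way (\ref{eq:J}) gives
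\[\gamma^{*}\omega_{a}=\varepsilon(\gamma)\,j\,\bigl(\overline{\gamma}u\,,\,d(j^{-1}\gamma\hat{z})\bigr)=\varepsilon(\gamma)\,(\overline{\gamma}u,\gamma\,d\hat{z})=\varepsilon(\gamma)\,\omega_{a}\,,\]
where we have used $(\overline{\gamma}u,\gamma\hat{z})=0$. Hence $\omega_{a}$ is invariant under a subgroup of finite index.
\end{proof}

\begin{prop}\label{prop:period}
For every cusp $I$ and every $0\neq b\in W$ there is a virtual homomorphism $\alpha$ with $\alpha_{I}(b)\neq 0$.
\end{prop}
\begin{proof}
We take the basis of $V$ which consists of $e$, $f$ and an orthogonal basis of $W$ containing $b$. Its Gram matrix is rational. Let $a\in\Q^{n-1}$ be a rational combination of the basis vectors of $W$. For $w\in\R^{n-1}$ and $y>0$ the real vectors
\[\hat{z}(w,y)=\frac{1}{y}\Bigl(f+w-\frac{|w|^{2}+y^{2}}{2}\,e\Bigr)\]
have norm $-1$. Here $|w|^{2}=(w,w)$, and we fix the sign of $\hat{z}$ accordingly. For an integer $N\geq 1$ the map $T_{Nb,0}$ sends $\hat{z}(w,y)$ to $\hat{z}(w+Nb,y)$.

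Let $\Gamma$ be an arithmetic group which leaves $\omega_{a}$ invariant. The integral $P(\gamma)=\int_{z}^{\gamma z}\omega_{a}$ does not depend on $z$ and defines a homomorphism $P:\Gamma\to\C$. We choose $N$ with $T_{Nb,0}\in\Gamma$ and integrate along $\hat{z}(sb,y)$, $0\leq s\leq N$.

Write $x=x_{e}e+x_{f}f+x_{0}$ with $x_{e},x_{f}\in\Z$ and $x_{0}\in\Z^{n-1}+a$, and put
\[\eta=x_{e}+(x_{0},w)-\tfrac{1}{2}x_{f}|w|^{2}\,.\]
Then $\xi_{x}=\eta/y-x_{f}y/2$. Along $w=sb$ we obtain
\[(x,x)+2\xi_{x}^{2}=|x_{0}-x_{f}w|^{2}+\frac{2\eta^{2}}{y^{2}}+\frac{x_{f}^{2}y^{2}}{2}\quad,\quad\frac{\partial\xi_{x}}{\partial s}=\frac{(x_{0}-x_{f}w,b)}{y}\,.\]
We let $y\to\infty$. The Riemann sum $y^{-1}\sum_{x_{e}}\exp(-2\pi t\eta^{2}/y^{2})$ tends to $(2t)^{-1/2}$, uniformly in $x_{0}$, $x_{f}$ and $s$. The sum of $|x_{0}-x_{f}w|\exp(-\pi t|x_{0}-x_{f}w|^{2})$ over $x_{0}$ is bounded uniformly in $x_{f}$ and $s$. Therefore the terms with $x_{f}\neq 0$ do not contribute to the limit, and
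\[P(T_{Nb,0})=\frac{N}{\sqrt{2t}}\sum_{x_{0}\in\Z^{n-1}+a}(x_{0},b)\,e^{-\pi t|x_{0}|^{2}}\,.\]
The last sum is a nonzero multiple of the derivative in the direction $b$ of the periodic function $a\mapsto\sum_{m\in\Z^{n-1}}\exp(-\pi t|m+a|^{2})$. All Fourier coefficients of this function are positive. So the derivative is not identically zero, and it is nonzero at some rational point $a$. For this $a$ we compose $P$ with a $\Q$-linear map $\C\to\Q$ which does not annihilate $P(T_{Nb,0})$.
\end{proof}

In the next step we pass to homomorphisms which vanish on the stabilizer of a given hyperplane.

\begin{lemma}\label{lem:reflect}
Let $H$ be a hyperplane, $I$ a cusp and $T\in\cN_{I}$ an element with translation part $b\neq 0$. If $I$ lies on $H$, assume that $b$ is not orthogonal to the direction of $H$ at $I$. Then there is a virtual homomorphism $\psi:\Gamma\to\Q$ with $\psi(\Gamma_{H})=0$ and $\psi(T)\neq 0$.
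\end{lemma}
\begin{proof}
Let $\sigma\in\U(V)$ be the reflection of order two in $H$. It commutes with every isometry which stabilizes $H$. So for any virtual homomorphism $\alpha$ the virtual homomorphism
\[\psi(\gamma)=\alpha(\gamma)-\alpha(\sigma\gamma\sigma)\]
vanishes on the stabilizer of $H$. It remains to find $\alpha$ with $\alpha(T)\neq\alpha(T')$, where $T'=\sigma T\sigma$.

If $I$ lies on $H$, then $\sigma$ fixes $e$ and acts on $I^{\perp}/I$ as the reflection along the direction of $H$. Thus $T'\in\cN_{I}$ has a translation part $b'\neq b$, and we apply Proposition \ref{prop:period} to $b-b'$.

Otherwise $I'=\sigma I$ is a cusp different from $I$ and $T'\in\cN_{I'}$. Let $h\in\U(V)$ act as $2$ on $I$, as $1/2$ on $I'$ and trivially on $(I+I')^{\perp}$. Conjugation by $h$ multiplies translation parts at $I$ by $2$ and translation parts at $I'$ by $1/2$. Choose $\alpha$ with $\alpha(T)\neq 0$ and put $\alpha'(\gamma)=\alpha(h\gamma h^{-1})$. If $\alpha(T)=\alpha(T')$, then $\alpha'(T)=2\alpha(T)$ differs from $\alpha'(T')=\alpha(T)/2$. So one of $\alpha$ and $\alpha'$ has the required property.
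\end{proof}

\begin{theorem}\label{thm:hom}
Let $\cH$ be an arrangement for an arithmetic group $\Gamma_{1}$. There is a subgroup $\Gamma\leq\Gamma_{1}$ of finite index such that for every $H\in\cH$ there exists a homomorphism $\varphi_{H}:\Gamma\to\Z$ with
\begin{enumerate}[(i)]
\item $\varphi_{H}(\Gamma_{H})=0$,
\item $\varphi_{H}(\Gamma_{I})\neq 0$ for every cusp $I$ which lies on $H$,
\item $\varphi_{H}(\Gamma_{H'})\neq 0$ for every $H'\in\cH\setminus\{H\}$ which meets $H$.
\end{enumerate}
The same then holds for every subgroup of finite index in $\Gamma$.
\end{theorem}
\begin{proof}
All three properties are preserved under restriction to subgroups of finite index, since the target is torsion-free.

Let $\mathcal{P}$ be the set of pairs $(H,Y)$, where $H\in\cH$ and $Y$ is a cusp as in (ii) or a hyperplane as in (iii). This set is finite modulo $\Gamma_{1}$. For cusps this holds because the quotient of $H$ by its stabilizer has finitely many cusps. For hyperplanes we choose the normal vectors of $\cH$ in a fixed lattice and with bounded norm. If two distinct hyperplanes meet, the Gram matrix of their normal vectors is positive definite, so only finitely many Gram matrices occur. The pairs of lattice vectors with a given nondegenerate Gram matrix form finitely many orbits by \cite[Theorem 6.9]{BHC}.

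We claim that for each $(H,Y)\in\mathcal{P}$ some virtual homomorphism vanishes on the stabilizer of $H$ but not on that of $Y$. If $Y=I$ is a cusp, we apply Lemma \ref{lem:reflect} to $T_{b,0}$, where $b$ spans the direction $\ell$ of $H$. If $Y=H'$, we choose a cusp $I$ on $H'$, which is possible since $n\geq 3$. Let $\ell'$ be the direction of $H'$ at $I$. As $\dim W\geq 2$ we can choose $0\neq b\in\ell'^{\perp}$. If $I$ also lies on $H$, then the direction $\ell$ of $H$ differs from $\ell'$ because $H$ meets $H'$, and we choose $b\notin\ell^{\perp}$. The element $T_{b,0}$ stabilizes $H'$ and satisfies the assumptions of Lemma \ref{lem:reflect}. This proves the claim.

We choose such virtual homomorphisms for a system of representatives of $\Gamma_{1}\backslash\mathcal{P}$, and a normal subgroup $\Gamma\leq\Gamma_{1}$ of finite index on which all of them are defined. By conjugation, every pair in $\mathcal{P}$ has a homomorphism as in the claim which is defined on $\Gamma$.

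Now fix $H$ and consider the $\Q$-vector space of all homomorphisms $\Gamma\to\Q$ which vanish on $\Gamma_{H}$. For $(H,Y)\in\mathcal{P}$ those which also vanish on $\Gamma_{Y}$ form a proper subspace. It depends only on the $\Gamma$-orbit of $Y$, so there are finitely many such subspaces. We choose an element outside their union. Since $\Gamma$ is finitely generated, a nonzero multiple of it takes integral values.
\end{proof}

\section{Ball arrangements}
We begin with a standard way to separate hyperplanes, compare \cite{Mi}.

\begin{lemma}\label{lem:disjoint}
Let $L\subseteq V$ be a lattice with $\her{L}{L}\subseteq\oK$. Let $v\neq v'$ be vectors of $L$ of the same norm $m>0$ which are congruent modulo $NL$ for an integer $N>2m$. Then $H_{v}\cap H_{v'}=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise $v$ and $v'$ lie in the positive definite space $z^{\perp}$ for some $z\in\B^{\bullet}$. Then $\her{v'}{v}-m\in N\oK$ has absolute value at most $2m$, so it is zero. Hence $v-v'$ has norm zero, a contradiction.
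\end{proof}

The following notion will be used to verify the local condition at the cusps.

\begin{definition}
Let $\Gamma$ be neat. An arrangement divisor $D$ for $\Gamma$ is \textit{balanced} if the following holds for every cusp $I$ and every line $\ell\subseteq I^{\perp}/I$. The multiplicities in $D$ of the $\Gamma_{I}$-orbits of hyperplanes with direction $\ell$ at $I$ add up to zero.
\end{definition}

\begin{lemma}\label{lem:cartier}
Let $\Gamma$ be neat. The divisor of an automorphic form with trivial character is Cartier. Every balanced arrangement divisor has a positive multiple which is Cartier.
\end{lemma}
\begin{proof}
Let $I$ be a cusp. For large $R$ the quotient by $\Gamma_{I}$ of the horoball
\[\B_{R}=\{[z]\in\B\,|\,-\her{z}{z}>R\,|\her{z}{e}|^{2}\}\]
is a punctured neighbourhood of the corresponding point of $X_{\Gamma}^{*}$. Meromorphic functions extend over this point, because it is normal and $n\geq 2$. It therefore suffices to find $\Gamma_{I}$-invariant meromorphic equations on $\B_{R}$. For an automorphic form $F$ we take $F(f+w+\tau e)$, which is invariant since $\Gamma_{I}$ fixes $e$.

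Let $D$ be balanced. Suppose that $\her{e}{v}\neq 0$. The projection of $e$ to $v^{\perp}$ has norm $-|\her{e}{v}|^{2}/\her{v}{v}$. By the reversed Cauchy--Schwarz inequality every $[z]\in H_{v}$ satisfies
\[-\her{z}{z}\leq\frac{\her{v}{v}}{|\her{e}{v}|^{2}}\,|\her{z}{e}|^{2}\,.\]
The normal vectors of $D$ can be chosen in a lattice and with bounded norm. So for large $R$ only those components of $D$ on which $I$ lies meet $\B_{R}$.

Let $\Lambda\subseteq W$ be the lattice of translation parts of $\Gamma_{I}$. The coordinate $w$ defines a submersion from $\Gamma_{I}\backslash\B_{R}$ onto the abelian variety $A=W_{\C}/\Lambda$. For a line $\ell\subseteq W$ the image $A_{\ell}$ of $(\ell^{\perp})_{\C}$ is an abelian subvariety of codimension one. The equation (\ref{eq:hyp}) has a solution in $W=\Q\Lambda$. Hence each $\Gamma_{I}$-orbit of hyperplanes with direction $\ell$ is the pullback of a translate $A_{\ell}+u$ by a torsion point $u$. Since $D$ is locally finite and $A$ is compact, only finitely many orbits occur in $D$.

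As $D$ is balanced, it is therefore the pullback of an integral combination of divisors $(A_{\ell}+u)-A_{\ell}$ with $u$ torsion. By the theorem of the square these divisors are torsion in $\operatorname{Pic}(A)$. So on $\B_{R}$ a positive multiple of $D$ is the divisor of the pullback of a meromorphic function on $A$. We take a common multiple for the finitely many orbits of cusps.
\end{proof}

Next we describe the global obstruction. Consider a neat arithmetic quotient $X$ of a ball of dimension $d\geq 2$. The ball will be $\B$ or a hyperplane. Let $Z$ be an analytic divisor on $X$. By the Remmert--Stein theorem its closure $\overline{Z}$ in $X^{*}$ is algebraic. We define
\[\deg Z=\frac{\overline{Z}\cdot\lambda^{d-1}}{\lambda^{d}}=\frac{Z\cdot C}{\lambda\cdot C}\,,\]
where $C$ is the intersection of $d-1$ general members of a very ample multiple of $\lambda$. This is a complete curve which avoids the cusps.

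The degree is additive and it is positive on nonzero effective divisors. It does not change under passage to a subgroup of finite index. Hence it is an invariant of the underlying divisor on the ball, and it is preserved by rational isometries. A character defines a flat line bundle, which has degree zero on $C$. Therefore
\begin{equation}\label{eq:degree}
\deg\dv F=k
\end{equation}
for every meromorphic automorphic form $F$ of weight $k$.

For an arrangement $\cH$ and a hyperplane $H$ we consider the divisor
\[\cH|_{H}=\sum_{H'\in\cH\setminus\{H\}}H'\cap H\]
on $H$. We call $\cH$ \textit{sparse} if $\deg(\cH|_{H})<1$ for all $H\in\cH$. For example, an arrangement of pairwise disjoint hyperplanes is sparse.

\begin{prop}\label{prop:sparse}
Let $\cH$ be a sparse arrangement for $\Gamma$ and let $F$ be a meromorphic automorphic form of weight $k$ for a subgroup of finite index.
\begin{enumerate}[(a)]
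\item If $F$ is holomorphic outside $\cH$ and $k\leq 0$, then $\dv F=0$.
\item If $\dv F$ has support in $\cH$, then $\dv F=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose that $F$ has poles. Let $m\geq 1$ be the largest pole order, attained along $H=H_{v}$. The quasi-pullback
\[G=\bigl(\her{z}{v}^{m}F(z)\bigr)\big|_{H}\]
is a meromorphic automorphic form of weight $k-m$ on $H$. Near any point of $H$ the product of $F$ with the $m$-th powers of the equations of all members of $\cH$ through that point is holomorphic. Thus $\dv G\geq-m\,\cH|_{H}$. Now (\ref{eq:degree}) gives
\[k-m\geq-m\deg(\cH|_{H})>-m\,,\]
which contradicts $k\leq 0$. So $\dv F$ is effective of degree $k\leq 0$, and hence zero.

(b) We apply (a) to $F$ or to $1/F$.
\end{proof}

The divisor which we are going to thin out comes from the following result. It is a special case of \cite[Theorem 13.3]{Bo2}. For the finiteness of the order of the multiplier system see \cite{Bo3}.

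\begin{theorem}[Borcherds]\label{thm:borcherds}
Let $M$ be an even lattice of signature $(2,l)$ with $l\geq 3$. Suppose that a weakly holomorphic modular form of weight $1-l/2$ for the Weil representation of $M$ has integral Fourier coefficients $c_{\mu}(m)$, $\mu\in M^{\vee}/M$. Then there is a meromorphic modular form of weight $c_{0}(0)/2$ for the discriminant kernel of $\operatorname{O}(M)^{+}$, with a multiplier system of finite order, whose zeros and poles lie on the divisors $v^{\perp}$ for $v\in M$, $v^{2}<0$. Its order along $v^{\perp}$ is
\[\sum_{x>0,\ xv\in M^{\vee}}c_{xv}(x^{2}v^{2}/2)\,.\]
\end{theorem}

\begin{cor}\label{cor:product}
For every arrangement $\cH_{0}$ there is an automorphic form $\Psi$ with trivial character for a congruence subgroup of $\U(V)$, such that $\dv\Psi$ is an arrangement divisor which contains all members of $\cH_{0}$.
\end{cor}
\begin{proof}
We regard $V$ as a quadratic space over $\Q$ with the bilinear form $-\operatorname{Tr}_{K/\Q}\her{\cdot}{\cdot}$. It has signature $(2,2n)$ and contains a totally isotropic plane. So it contains an even lattice $M\cong II_{2,2}\perp M_{0}(-1)$ of full rank, where $M_{0}$ is positive definite of rank $2n-2$. We choose normal vectors $v\in M$ for $\cH_{0}$ with $\her{v}{v}\leq r$ for some integer $r$.

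After enlarging $r$ we can embed $M_{0}$ primitively into a positive definite even unimodular lattice of rank $24r$, see \cite[Section 1.12]{Ni}. The orthogonal complement $M_{1}$ has the same discriminant form as $M$. Let $\Theta_{M_{1}}$ be its vector valued theta series and let $\Delta$ be the normalized cusp form of weight $12$. Then $\Theta_{M_{1}}/\Delta^{r}$ has weight $1-n$. Its Fourier coefficients are nonnegative integers, and $c_{0}(-m)>0$ for $m=1,\dots,r$. Theorem \ref{thm:borcherds} yields a holomorphic modular form which vanishes on $v^{\perp}$ for all our normal vectors.

The summand $V_{\C}$ of $V\otimes_{\Q}\C$ is totally isotropic. This embeds $\B^{\bullet}$ equivariantly into the affine cone over the domain of $M$, and the divisor $v^{\perp}$ cuts out the hyperplane $H_{v}$. In particular the restriction of the form to $\B^{\bullet}$ is not identically zero. A suitable power of it has the required properties.
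\end{proof}

We now combine these results with the homomorphisms of section 2.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:product} there is an automorphic form $\Psi$ with trivial character for a subgroup $\Gamma_{1}\leq\Gamma_{0}$ of finite index, whose divisor is a nonzero arrangement divisor. Let $\cH$ be the underlying arrangement and choose $\Gamma\leq\Gamma_{1}$ as in Theorem \ref{thm:hom}. By Lemma \ref{lem:disjoint} we may shrink $\Gamma$ so that it is neat and any two distinct $\Gamma$-equivalent members of $\cH$ are disjoint.

Let $\cO_{i}=\Gamma H_{i}$, $i=1,\dots,r$, be the $\Gamma$-orbits in $\cH$. We identify a set of hyperplanes with its sum. Then
\[\dv\Psi=\sum_{i=1}^{r}n_{i}\,\cO_{i}\quad,\quad n_{i}>0\,.\]
Put $\varphi_{i}=\varphi_{H_{i}}$. For a cusp or a hyperplane $Y$ the group $\varphi_{i}(\Gamma_{Y})$ depends only on the $\Gamma$-orbit of $Y$. There are finitely many orbits of cusps and of members of $\cH$. So by Theorem \ref{thm:hom} every sufficiently large prime $p$ has the following properties.
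\begin{enumerate}[(1)]
\item If the cusp $I$ lies on a member of $\cO_{i}$, then $\varphi_{i}$ maps $\Gamma_{I}$ onto $\Z/p\Z$.
\item If $H\in\cH\setminus\cO_{i}$ meets a member of $\cO_{i}$, then $\varphi_{i}$ maps $\Gamma_{H}$ onto $\Z/p\Z$.
\item We have $\deg(\cH|_{H})<p$ for all $H\in\cH$.
\end{enumerate}
Since $\varphi_{i}$ vanishes on $\Gamma_{H_{i}}$, the orbit $\cO_{i}$ is the disjoint union of the sets
\[\cO_{i}^{a}=\{\gamma H_{i}\,|\,\gamma\in\Gamma\,,\ \varphi_{i}(\gamma)\equiv a\bmod p\}\quad,\quad a\in\Z/p\Z\,,\]
and for $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:shift}
\gamma\,\cO_{i}^{a}=\cO_{i}^{a+\varphi_{i}(\gamma)}\,.
\end{equation}
Let $\Gamma'$ be the normal subgroup of $\Gamma$ on which all $\varphi_{i}$ vanish modulo $p$. It has finite index, and
\[D_{0}=\sum_{i=1}^{r}n_{i}\,\cO_{i}^{0}\]
is a nonzero effective arrangement divisor for $\Gamma'$.

We first show that $\cO_{i}^{0}-\cO_{i}^{a}$ is balanced for $\Gamma'$. Let $I$ be a cusp. If it lies on no member of $\cO_{i}$ there is nothing to prove. Otherwise (1) provides $\gamma\in\Gamma_{I}$ with $\varphi_{i}(\gamma)\equiv a\bmod p$. This element normalizes $\Gamma'_{I}$, preserves the directions at $I$, and maps $\cO_{i}^{0}$ onto $\cO_{i}^{a}$. Hence both sets contain the same number of $\Gamma'_{I}$-orbits of each direction. Now
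\[pD_{0}=\dv\Psi+\sum_{i=1}^{r}\ \sum_{a\in\Z/p\Z}n_{i}\,(\cO_{i}^{0}-\cO_{i}^{a})\,.\]
By Lemma \ref{lem:cartier} a positive multiple $D$ of $D_{0}$ is Cartier. This proves (a).

Next we show that the underlying arrangement $\cH'=\bigcup_{i}\cO_{i}^{0}$ is sparse. Let $H\in\cH'$. We claim that
\[\deg(\cO_{i}^{0}|_{H})=\frac{1}{p}\deg(\cO_{i}|_{H})\qquad(i=1,\dots,r)\,.\]
If $H$ meets no member of $\cO_{i}\setminus\{H\}$, both sides are zero. By the choice of $\Gamma$ this includes the case $H\in\cO_{i}$. In the remaining case (2) and (\ref{eq:shift}) show that $\Gamma_{H}$ permutes the $p$ divisors $\cO_{i}^{a}|_{H}$ transitively. So they have the same degree, and the claim follows. Summing over $i$ and using (3) we obtain
\[\deg(\cH'|_{H})=\frac{1}{p}\deg(\cH|_{H})<1\,.\]

Part (b) now follows from Proposition \ref{prop:sparse}(b). A nonzero regular function on the complement of $D$ is a meromorphic automorphic form of weight zero. By Proposition \ref{prop:sparse}(a) it has no poles. Hence it extends to the normal projective variety $X_{\Gamma'}^{*}$ and is constant. This proves (c).
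\end{proof}

\begin{cor}\label{cor:picard}
Every arithmetic subgroup of $\U(V)$ contains a neat subgroup $\Gamma$ of finite index with the following property. For each sufficiently large prime $p$ there is a normal subgroup $\Gamma'\leq\Gamma$ of index $p$ such that $X_{\Gamma'}^{*}$ has Picard number at least $p$.
\end{cor}
\begin{proof}
We keep the notation of the last proof, but let $\Gamma'$ be the kernel of $\varphi_{1}\bmod p$. It has index $p$ by (1). As before, the divisors $\cO_{1}^{a}-\cO_{1}^{0}$ are balanced, and hence $\Q$-Cartier on $X_{\Gamma'}^{*}$. Suppose that
\[k\lambda+\sum_{a\in\Z/p\Z}m_{a}\cO_{1}^{a}\quad,\quad\sum_{a}m_{a}=0\,,\]
is numerically trivial. The components of $\cO_{1}$ in $X_{\Gamma'}$ are smooth and pairwise disjoint. Their normal bundle is $\lambda^{-1}$, since $H_{v}$ is cut out by the linear form $\her{z}{v}$. Intersecting with a complete curve in a component of $\cO_{1}^{a}$ gives $k=m_{a}$. Hence all coefficients vanish. So $\lambda$ and the $p-1$ divisors $\cO_{1}^{a}-\cO_{1}^{0}$, $a\neq 0$, are numerically independent.
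\end{proof}

\section{Congruence subgroups}
Let $K=\Q(\theta)$ with $\theta=\sqrt{-3}$, and let $L_{n}=\oK^{n+1}$ carry the Hermitian form
\[-|z_{0}|^{2}+|z_{1}|^{2}+\dots+|z_{n}|^{2}\,.\]
We regard $L_{3}$ as a direct summand of $L_{4}$. For $n=4$ the quotient of $\B$ by $\Gamma(\theta)$ is the moduli space of marked stable cubic surfaces, see \cite{ACT}.

The Hermitian form induces a symmetric bilinear form on the $\F_{3}$-vector space $L_{4}/\theta L_{4}$. Its relation to the positive definite root lattice $E_{6}$ is well known and also underlies \cite{ACT}. We include the short proof. The scalar product of $E_{6}$ is written with a dot.

\begin{lemma}\label{lem:e6}
There is a bijection $\rho$ from the set of vectors of norm $1$ in $L_{4}/\theta L_{4}$ onto the set of roots of $E_{6}$ such that
\[\rho(u)+\rho(u+e)+\rho(u-e)=0\]
whenever $u$ has norm $1$ and $e\neq 0$ is isotropic and orthogonal to $u$.
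\end{lemma}
\begin{proof}
The form $-x\cdot y\bmod 3$ is nondegenerate on the five-dimensional space $E_{6}/3E_{6}^{\vee}$. Using the sublattice $D_{5}$, which has determinant $4$, we see that its determinant is $-1$. So this space is isometric to $L_{4}/\theta L_{4}$, which contains exactly $72$ vectors of norm $1$.

The $72$ roots of $E_{6}$ have norm $-2\equiv 1$ for this form. They are distinct modulo $3E_{6}^{\vee}$, because this lattice has minimal norm $12$ while the difference of two roots has norm at most $8$. This defines $\rho$.

The vectors $u$, $u+e$, $u-e$ are distinct and all their mutual products equal $1$. The corresponding roots are distinct and their mutual products are congruent to $-1$ modulo $3$, hence equal to $-1$. Thus their sum has norm $0$.
\end{proof}

Let $n\in\{3,4\}$ and $v_{0}=(0,1,0,\dots,0)\in L_{n}$. We write $\rho(v)$ for the root attached to the class of $v$ modulo $\theta$ and define
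\[\cV=\{v\in L_{n}\,|\,\her{v}{v}=1\,,\ v\equiv v_{0}\bmod 4L_{n}\}\quad,\quad D=\sum_{v\in\cV}\bigl(\rho(v)\cdot\rho(v_{0})\bigr)\,H_{v}\,.\]
This is an arrangement divisor for the neat congruence subgroup $\Gamma=\Gamma(4\theta)$ of $\U(L_{n})$.

\begin{theorem}
Let $n\in\{3,4\}$.
\begin{enumerate}[(a)]
\item A positive multiple of $D$ is Cartier on $X_{\Gamma}^{*}$, but no nonzero multiple of $D$ is the divisor of a meromorphic automorphic form for a subgroup of finite index in $\Gamma$.
\item For a suitable neat congruence subgroup of $\U(L_{n})$ there is an effective Cartier arrangement divisor, no positive multiple of which is the divisor of an automorphic form.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma \ref{lem:disjoint} distinct vectors of $\cV$ have disjoint hyperplanes. Hence $H_{v_{0}}$ has multiplicity $2$ in $D$, and the underlying arrangement is sparse. The second assertion follows from Proposition \ref{prop:sparse}.

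By Lemma \ref{lem:cartier} it remains to show that $D$ is balanced. Let $I$ be a cusp. Since $\oK$ is a principal ideal domain, $I\cap L_{n}=\oK e$ for a vector $e\notin\theta L_{n}$. Fix a line $\ell\subseteq I^{\perp}/I$ and let $\cV_{\ell}$ be the set of all $v\in\cV\cap I^{\perp}$ for which $H_{v}$ has direction $\ell$.

The map $v\mapsto v+4e$ is a permutation of $\cV_{\ell}$. It commutes with $\Gamma_{I}$, because $\Gamma_{I}$ fixes $e$. So it permutes the finite set $\Gamma_{I}\backslash\cV_{\ell}$. Since $4\equiv 1$ and $8\equiv-1$ modulo $\theta$, Lemma \ref{lem:e6} gives
\[3\sum_{v\in\Gamma_{I}\backslash\cV_{\ell}}\rho(v)=\sum_{v\in\Gamma_{I}\backslash\cV_{\ell}}\bigl(\rho(v)+\rho(v+4e)+\rho(v+8e)\bigr)=0\,.\]
Taking the scalar product with $\rho(v_{0})$ shows that $D$ is balanced.

(b) By Corollary \ref{cor:product} there is an automorphic form $\Psi$ with trivial character for a congruence subgroup $\Gamma_{1}\leq\Gamma$ which vanishes on $H_{v}$ for all $v\in\cV$. All multiplicities of $D$ are at least $-2$, so $D+2\dv\Psi$ is effective. By (a) and Lemma \ref{lem:cartier} a positive multiple of it is Cartier on $X_{\Gamma_{1}}^{*}$. If $m(D+2\dv\Psi)$ were the divisor of an automorphic form $F$ for some $m\geq 1$, then $F/\Psi^{2m}$ would have the divisor $mD$. This contradicts (a).
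\end{proof}

\end{document}
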